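# A short proof of the Merkli–Rafiyi mean field expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkli and Rafiyi expanded the dynamics of $N$ quantum particles, coupled with strength $\lambda/\sqrt N$ to a reservoir, in powers of $N^{-1/2}$. We prove their theorem with one exponential moment of a sum of random signs and one root test. The proof needs no multinomial estimates and no Stirling formula. It also removes one of their hypotheses and enlarges their disc of couplings by a factor $\sqrt2$, to the optimal radius.

## 1. Setting and previous results

We use the setting of Merkli and Rafiyi [1]. The Hamiltonian and the initial state are

$$
H_N=H_0+\frac{\lambda}{\sqrt N}\sum_{j=1}^N V_j,\qquad H_0=\sum_{j=1}^N h_j+H_{\rm R},\qquad V_j=G_j\otimes B_j,
$$

$$
\omega_N=\mu_1\otimes\cdots\otimes\mu_N\otimes\mu_{\rm R}.
$$

The self-adjoint operators $h_j,G_j$ act on particle $j$, and $g=\sup_j\|G_j\|<\infty$. The self-adjoint operators $H_{\rm R},B_j$ act on the reservoir and may be unbounded. The particles need not be identical. Write $O(s)=e^{isH_0}Oe^{-isH_0}$ and $\tau^t_{\lambda,N}(O)=e^{itH_N}Oe^{-itH_N}$.

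Fix $A=A_{\rm S}\otimes A_{\rm R}$, where $A_{\rm S}$ is a bounded operator on the first $n<N$ particles and $A_{\rm R}$ may be unbounded. For $t\ge0$ put

$$
\beta_r(A_{\rm R},t)=\sup\big|\mu_{\rm R}\big(B_{j_1}(t_1)\cdots B_{j_p}(t_p)\,A_{\rm R}(t)\,B_{j_{p+1}}(t_{p+1})\cdots B_{j_r}(t_r)\big)\big|,
$$

$$
b(A_{\rm R},t)=\limsup_{r\to\infty}\frac{\beta_r(A_{\rm R},t)^{1/r}}{\sqrt r}.
$$

The supremum runs over $0\le p\le r$, all indices, and all times in $[0,t]$, and is assumed finite. The standing hypotheses of [1] are:

* **(A0)** $\mu_j(G_j(t_1)\cdots G_j(t_r))=0$ for all $j$, all odd $r$, and all $t_i\in[0,t]$.
* **(A1)** $2\sqrt{2e}\,|\lambda|\,g\,t\,b(A_{\rm R},t)<1$.

For a *word* $w=(j_1,\dots,j_r)\in\{1,\dots,N\}^r$ of length $|w|=r\ge1$, let

$$
D_w=i^r\int_{t\ge t_1\ge\cdots\ge t_r\ge0}\omega_N\big([V_{j_r}(t_r),[\dots,[V_{j_1}(t_1),A(t)]\dots]]\big)\,dt_1\cdots dt_r .
$$

As in [1, (3.1)], the state is taken to be regular enough that the dynamics is given by its Dyson series,

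$$
\omega_N(\tau^t_{\lambda,N}(A))=\omega_n(A(t))+\sum_{r\ge1}\lambda^rN^{-r/2}\sum_{|w|=r}D_w. \tag{D}
$$

This is automatic for bounded $B_j$ and $A_{\rm R}$. For unbounded operators it is used without proof in [1]; Appendix B supplies a justification.

Call the letters $j>n$ *spectators*. Let $k(w)$ be the number of entries of $w$ that are at most $n$, and let $\ell(w)=|w|-k(w)$. Call $w$ *even* if each spectator occurs in it an even number of times. Define

$$
Z_{k,N}=\sum_{w:\ k(w)=k}\lambda^{|w|}N^{-\ell(w)/2}D_w .
$$

Under (A0) only even words contribute, as Step 1 below shows. Hence $Z_{2\nu,N}$ and $Z_{2\nu+1,N}$ are, term by term, the coefficients $X_{\nu,N}(A(t))$ and $Y_{\nu,N}(A(t))$ of [1, (1.10), (1.11)].

**The known theorem.** For $\nu=0,\frac12,1,\dots$ put

$$
S_\nu=\sum_{s\ge\delta_{0,\nu}}\frac{x^{2s}}{s!}\,\beta_{2\nu+2s}(A_{\rm R},t),\qquad x=2|\lambda|gt.
$$

The main result of [1], Theorem 1.2, assumes (A0), (A1) and

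$$
(ne|\lambda|gt)^2\limsup_{\nu\to\infty}\frac{S_\nu^{1/\nu}}{\nu^2}<1. \tag{A2}
$$

It states that

$$
\omega_N(\tau^t_{\lambda,N}(A))=\omega_n(A(t))+\sum_{k\ge0}N^{-k/2}Z_{k,N}, \tag{E}
$$

where the series converges absolutely, uniformly in $N$ and on compact sets of times. Theorem 1.1 of [1] gives analyticity in $\lambda$ and the bound $|Z_{k,N}|\le\|A_{\rm S}\|(nx)^kS_{k/2}/k!$. Theorem 1.3 gives the limit of $Z_{k,N}$ for *symmetric* systems, those in which $h_j,G_j,B_j,\mu_j$ do not depend on $j$.

I know of no proof other than that of [1]. The closest later argument is due to Fantechi and Merkli [2, Proposition 1]. They treat the limit $N\to\infty$ for finite-dimensional symmetric systems with centred couplings, again through occupation numbers and multinomial coefficients.

**Three conventions.** We read [1] as its proof requires: (D) holds, repeated indices are allowed in $\beta_r$, and uniformity in $t$ refers to sets on which the hypotheses hold uniformly. Appendix A shows that the statements of [1] become false if any one of these conventions is dropped.

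## 2. The theorem and its proof

Let $I\subset[0,\infty)$ be a set of times, possibly a single time, for which the numbers

$$
\gamma_r=\sup_{t\in I}\,(2gt)^r\beta_r(A_{\rm R},t)
$$

are finite. Define $\Lambda\in[0,\infty]$ and $M(a)$ by

$$
\frac1\Lambda=\limsup_{r\to\infty}\sqrt{\frac er}\;\gamma_r^{1/r},\qquad
M(a)=\sum_{r\ge1}|\lambda|^r\gamma_r\Big(\frac er\Big)^{r/2}e^{a\sqrt r}.
$$

Neither depends on $n$ or $N$. For $I=\{t\}$ we have $1/\Lambda=2\sqrt e\,g\,t\,b(A_{\rm R},t)$. Thus (A1) says $|\lambda|<\Lambda/\sqrt2$, and for general $I$ this inequality is the uniform form of (A1).

**Theorem 1.** *Assume (A0) for $t\in I$, and let $|\lambda|<\Lambda$. Then for all $\rho>0$, $N>n$ and $t\in I$,*

$$
\sum_{k\ge0}\rho^k|Z_{k,N}|\le\sum_w\rho^{k(w)}N^{-\ell(w)/2}|\lambda|^{|w|}|D_w|\le\|A_{\rm S}\|\,M(n\rho)<\infty. \tag{1}
$$

*The expansion (E) holds. It converges absolutely, uniformly in $N>n$ and $t\in I$, with*

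$$
\sum_{k\ge K}N^{-k/2}|Z_{k,N}|\le\frac{\|A_{\rm S}\|\,M(2n)}{(2\sqrt N)^{K}}\qquad(K\ge0). \tag{2}
$$

**Proof.** *Step 1: one word.* Let $r=|w|$. The commutator in $D_w$ is a signed sum of $2^r$ products. The expectation of each is a particle factor times a reservoir factor, of moduli at most $\|A_{\rm S}\|g^r$ and $\beta_r(A_{\rm R},t)$. If some spectator occurs an odd number of times, the particle factor vanishes by (A0), since the state is a product. The time simplex has volume $t^r/r!$. Therefore

$$
|D_w|\le\|A_{\rm S}\|\frac{\gamma_r}{r!},\qquad\text{and } D_w=0\text{ unless }w\text{ is even}. \tag{3}
$$

*Step 2: all words of one length.* Put $\xi_j=\rho$ for $j\le n$. For $j>n$ let $\xi_j=\pm N^{-1/2}$, with independent fair signs. Then $\mathbb E\,\xi_{j_1}\cdots\xi_{j_r}$ equals $\rho^{k(w)}N^{-\ell(w)/2}$ if $w$ is even, and $0$ otherwise. So

$$
m_r:=\sum_{w\text{ even},\ |w|=r}\rho^{k(w)}N^{-\ell(w)/2}=\mathbb E(\xi_1+\cdots+\xi_N)^r .
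$$

All these moments are nonnegative. Also $\cosh y\le e^{y^2/2}$, because $(2s)!\ge2^ss!$. Hence for $u>0$,

$$
\frac{m_ru^r}{r!}\le\mathbb E\,e^{u(\xi_1+\cdots+\xi_N)}=e^{n\rho u}\Big(\cosh\frac u{\sqrt N}\Big)^{N-n}\le e^{n\rho u+u^2/2}. \tag{4}
$$

Taking $u=\sqrt r$ gives $m_r/r!\le(e/r)^{r/2}e^{n\rho\sqrt r}$.

*Step 3: summation.* By Steps 1 and 2, the words of length $r$ contribute to the middle sum in (1) at most $\|A_{\rm S}\|$ times the $r$th term of $M(n\rho)$. The $r$th roots of the terms of $M(n\rho)$ have upper limit $|\lambda|/\Lambda<1$. This proves (1).

With $\rho=N^{-1/2}$, (1) says that (D) converges absolutely as a sum over words. Grouping the words by $k(w)$ gives (E). With $\rho=2$, (1) gives (2), since $N^{-k/2}\le2^k(2\sqrt N)^{-K}$ for $k\ge K$. ∎

This proves [1, Theorem 1.2], with (A1) weakened and (A2) deleted.

**What is new.** The starting point (D) and Step 1 are as in [1]. The rest of the proof there (Sections 3.1–3.3) passes to $N$ occupation numbers and separates even and odd orders. It then compares two multinomial coefficients, evaluates two multinomial sums, and applies Stirling's formula in separate convergence tests for the inner and outer series. The outer test is the source of (A2), which for Bose fields needs a further lemma [1, Lemma 1.9].

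Steps 2 and 3 replace all of this. The free weight $\rho$ lets a single estimate control both series. The passage from an exponential moment to moments in (4) is the textbook proof of Khintchine's inequality [3]. The contribution here is to recognise the majorant of the Dyson series as such a moment.

## 3. The companion theorems

The same estimate gives Theorems 1.1 and 1.3 of [1], and shows that (A2) was redundant.

**Corollary 2.** *Under the hypotheses of Theorem 1:*

*(a) Each $Z_{k,N}$ is analytic in $|\lambda|<\Lambda$, and*

$$
|Z_{k,N}|\le\|A_{\rm S}\|\frac{(nx)^k}{k!}\sum_{s\ge\delta_{0,k}}\frac{x^{2s}}{2^ss!}\,\beta_{k+2s}(A_{\rm R},t)\le\|A_{\rm S}\|\frac{(nx)^k}{k!}S_{k/2}.
$$

*(b) If (A1) holds, then every $S_{k/2}$ is finite and (A2) holds.*

*(c) If the system is symmetric, then $Z_k=\lim_{N\to\infty}Z_{k,N}$ exists uniformly in $t\in I$ and is analytic in $|\lambda|<\Lambda$. No symmetry of $A_{\rm S}$ is needed.*

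**Proof.** (a) By (1), $Z_{k,N}$ is a convergent power series in $\lambda$. The inequality $\cosh y\le e^{y^2/2}$ holds coefficient by coefficient. So does the last inequality in (4), as an inequality of power series in $\rho$ and $u$. The coefficient of $\rho^ku^{k+2s}$ gives

$$
\frac{\#\{w\text{ even}:k(w)=k,\ \ell(w)=2s\}}{N^s\,(k+2s)!}\le\frac{n^k}{k!\,2^ss!}.
$$

Combine this with (3) for $I=\{t\}$, and sum over $s$.

(b) The case $x=0$ is trivial, so let $x>0$ and fix $a>0$. Evaluating at $u=\sqrt{r/2}$ shows that the coefficient of $u^r$ in $e^{au+u^2}$ is at most $(2e/r)^{r/2}e^{a\sqrt r}$. By (A1) and the root test,

$$
\sum_{k\ge0}\frac{(ax)^k}{k!}S_{k/2}\le\sum_{r\ge1}x^r\beta_r(A_{\rm R},t)\Big(\frac{2e}r\Big)^{r/2}e^{a\sqrt r}=:C_a<\infty .
$$

Thus $S_\nu\le C_a(2\nu/(ax))^{2\nu}$, and $\limsup S_\nu^{1/\nu}/\nu^2\le4/(ax)^2$. Let $a\to\infty$.

(c) We use the moment argument of the algebraic central limit theorem [4]. The number $D_w$ does not depend on $N$, and by symmetry it is unchanged when the spectators are relabelled. Let $d_{k,s,q}$ be the sum of $D_w$ over the even words with $k(w)=k$ and $\ell(w)=2s$ whose set of spectators is exactly $\{n+1,\dots,n+q\}$. Necessarily $q\le s$. The coefficient of $\lambda^{k+2s}$ in $Z_{k,N}$ is

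$$
N^{-s}\sum_{q=0}^s\binom{N-n}{q}d_{k,s,q}\ \longrightarrow\ \frac{d_{k,s,s}}{s!}.
$$

The convergence is uniform on $I$, because each $d_{k,s,q}$ is bounded there by (3). By Step 3 with $\rho=1$, the power series of $Z_{k,N}$ is dominated term by term by $\|A_{\rm S}\|M(n)$, for all $N$ and $t\in I$. Dominated convergence gives, uniformly on $I$,

$$
Z_k=\sum_{s\ge\delta_{0,k}}\lambda^{k+2s}\,\frac{d_{k,s,s}}{s!}\qquad(|\lambda|<\Lambda). \tag{5}
$$

These are the series $X_\nu$ and $Y_\nu$ of [1, Section 3.4]. ∎

## 4. Complements

In all examples below the particles are *standard spins*: $h_j=0$, $G_j=\sigma_z$, and $\mu_j$ is the state with $\sigma_x=1$. Then $g=1$ and (A0) holds.

**The radius $\Lambda$ is optimal.** Let the reservoir space be $L^2$ of the standard Gaussian measure, with $H_{\rm R}=0$ and the constant function $1$ as state vector. Let $B_j=Q$ be multiplication by the variable, let $A_{\rm R}$ be reflection about the origin, and let $A_{\rm S}=1$. Take $I=\{t\}$ with $t>0$.

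Then $\beta_r=\mathbb EQ^r$, which is $(2s)!/(2^ss!)$ for $r=2s$ and $0$ for odd $r$. So $b=e^{-1/2}$ and $\Lambda=1/(2t)$. Since $A_{\rm R}$ anticommutes with $Q$, every even word of length $r$ with $k(w)=0$ has $D_w=(2it)^r\,\mathbb EQ^r/r!$. The sum $d_{0,s,s}$ contains $(2s)!/2^s$ such words, so (5) becomes

$$
1+Z_0=\sum_{s\ge0}\binom{2s}{s}(-\lambda^2t^2)^s=(1+4\lambda^2t^2)^{-1/2}.
$$

This series has radius of convergence exactly $\Lambda$. It follows by Fatou's lemma that the middle sum in (1) is unbounded in $N$ when $|\lambda|>\Lambda$.

**Growing $n$.** Taking $\rho=1/n$ in (1) bounds the tail in (2) by $\|A_{\rm S}\|M(1)(n/\sqrt N)^K$ whenever $n\le\sqrt N$. The constant $M(1)$ is independent of $n$, $N$ and $K$.

**Centred couplings suffice under (A1).** Replace (A0) by the centring condition $\mu_j(G_j(s))=0$ for $s\in[0,t]$, as in [2]. Now $D_w=0$ whenever some spectator occurs exactly once. Define $m_r$ as in Step 2, but summing over all words in which no spectator occurs exactly once, and put $m_0=1$.

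Treat the $\xi_j$ as indeterminates in $e^{u\sum\xi_j}=\prod e^{u\xi_j}$, and delete the monomials of degree one in some spectator variable. Then set $\xi_j=\rho$ for $j\le n$ and $\xi_j=N^{-1/2}$ for $j>n$. With $y=u/\sqrt N$, this gives

$$
\sum_{r\ge0}\frac{m_ru^r}{r!}=e^{n\rho u}(e^y-y)^{N-n}\le e^{n\rho u+u^2}.
$$

Here we used $e^y-y\le1+y^2$ for $0\le y\le1$, and $e^y\le e^{y^2}$ for $y\ge1$. Take $u=\sqrt{r/2}$ and repeat Step 3. Theorem 1 then holds for $|\lambda|<\Lambda/\sqrt2$, with $\sqrt2\lambda$ in place of $\lambda$ in $M$.

## Appendix A. The three conventions are necessary

**Repeated indices.** In [1, (1.13)], the tuple $(j_1,\dots,j_r)$ is printed as a permutation of $(1,\dots,r)$. For symmetric systems this agrees with our definition. In general, the termwise bound in [1, Section 3.2] needs all tuples.

Indeed, take $n=1$ in the Gaussian example and replace $B_1$ by $0$. The printed $\beta_r$ then all vanish, so [1, Theorem 1.1] would give $Z_{0,N}=0$. But $Z_{0,N}$ does not involve $B_1$, and its $\lambda^2$ coefficient is nonzero.

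**Validity of (D).** Let the reservoir space be $L^2(\mathbb R)$, with $H_{\rm R}=0$, $B_j=-i\,d/dv$, and a state vector in $C_c^\infty(-1,1)$. Let $A_{\rm S}=1$, and let $A_{\rm R}$ be multiplication by the indicator of $|v|\ge1$.

All $\beta_r$ vanish, so (A0)–(A2) hold and the right side of (E) is $0$. For $N=3$, however, each spin sector translates the wave function by a distance at least $|\lambda|t/\sqrt3$. The left side of (E) is therefore $1$ once $|\lambda|t\ge2\sqrt3$.

**Uniformity in time.** If $\mu_{\rm R}$ is stationary, shifting all times by $-t$ shows that $\beta_r(A_{\rm R},t)$ is nondecreasing in $t$. For compact $I$, uniform (A1) is then just (A1) at $\max I$. The upper bounds on $\beta_r$ used for the examples in [1] are also nondecreasing in $t$.

In general, pointwise hypotheses do not suffice. Take $B_j=1$, $n=1$, $A_{\rm S}=\sigma_x$ and $\lambda\ne0$, and write $f(t)=\mu_{\rm R}(A_{\rm R}(t))$. Then $\beta_r=|f(t)|$, so (A0)–(A2) hold at every $t$, and

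$$
Z_{2\nu,N}=\frac{(-1)^\nu(2\lambda t)^{2\nu}}{(2\nu)!}\,f(t)\qquad(\nu\ge1).
$$

Uniform convergence on $[\frac12,1]$ fails if $f$ is finite everywhere but unbounded on that interval.

To construct such an $f$, let $H_{\rm R}$ generate translations on $L^2(\mathbb R)$, with state vector $1_{[t-1,t]}$ at time $t$. Let $\phi_q$ be the normalised Haar functions of disjoint intervals $J_q\subset(\frac12,1)$, and put $A_{\rm R}=\sum_{q\ge1}q|J_q|^{-1}|\phi_q\rangle\langle\phi_q|$. At each time at most two terms contribute to $f$, and $f=q/4$ at the midpoint of $J_q$.

## Appendix B. The Dyson series for unbounded operators

This appendix justifies the starting point shared by both proofs, using the usual Duhamel iteration. Let the states be given by density matrices. After purification, $\omega_N$ is the state of a product vector $\Psi$. Put $V=N^{-1/2}\sum_jV_j$. Moments containing $A(t)$ are read as $\langle A(t)^*\phi,\phi'\rangle$.

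**Proposition 3.** *Let $\lambda$ be real, and let $b(1,t)$ and $b(A_{\rm R},t)$ be finite. Assume the following domain conditions.*

1. *$\operatorname{Dom}H_0\cap\operatorname{Dom}V$ is a core for $H_N$, and $e^{-itH_N}\Psi\in\operatorname{Dom}A$.*
2. *The vectors $V_{j_1}(t_1)\cdots V_{j_r}(t_r)\Psi$, for $r\ge0$ and $t_i\in[0,t]$, exist and lie in $\operatorname{Dom}A(t)^*$. They and their images under $A(t)^*$ are continuous in $(t_1,\dots,t_r)$.*

*Then (D) holds.*

For Bose field operators in a quasi-free state with continuous, uniformly bounded two-point functions, condition 2 and the finiteness of both $b$'s follow from Wick's theorem when $A_{\rm R}$ is bounded or a polynomial in the fields. The second example of Appendix A shows that $b(1,t)<\infty$ cannot be omitted.

**Proof.** Let $\phi$ be a vector as in condition 2, and put $\phi_s=e^{-isH_0}\phi$. For $\chi$ in the core, and hence for all $\chi\in\operatorname{Dom}H_N$,

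$$
\langle\chi,\phi_s-\phi_0\rangle=\int_0^s\big(-i\langle H_N\chi,\phi_{s'}\rangle+i\lambda\langle\chi,V\phi_{s'}\rangle\big)\,ds'.
$$

The product rule gives $\frac{d}{ds}\langle e^{-isH_N}\chi,\phi_s\rangle=i\lambda\langle e^{-isH_N}\chi,V\phi_s\rangle$. So the unitaries $U(s)=e^{itH_0}e^{-i(t-s)H_N}e^{-isH_0}$ satisfy

$$
U(s)\phi=\phi-i\lambda\int_s^tU(s')V(s')\phi\,ds'.
$$

Iterate this from $s=0$ and $\phi=\Psi$, and put $c=|\lambda|gt\sqrt N$. After $L$ steps the remainder has norm at most $c^L\beta_{2L}(1,t)^{1/2}/L!$, which tends to $0$ because $b(1,t)<\infty$. Hence

$$
\Phi:=U(0)\Psi=\sum_{p\ge0}\Psi_p,\qquad
\Psi_p=(-i\lambda)^p\int_{t\ge t_1\ge\cdots\ge t_p\ge0}V(t_1)\cdots V(t_p)\Psi\,dt_1\cdots dt_p .
$$

We have $\Phi\in\operatorname{Dom}A(t)$ by condition 1. The closed operator $A(t)^*$ passes under these integrals by condition 2. Therefore

$$
\omega_N(\tau^t_{\lambda,N}(A))=\langle\Phi,A(t)\Phi\rangle=\sum_p\langle A(t)^*\Psi_p,\Phi\rangle=\sum_p\sum_q\langle A(t)^*\Psi_p,\Psi_q\rangle .
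$$

The terms with $p+q=r\ge1$ have total modulus at most $\|A_{\rm S}\|(2c)^r\beta_r(A_{\rm R},t)/r!$. This is summable because $b(A_{\rm R},t)<\infty$, so we may group the terms by $r$.

Finally, split each product of two time simplices according to the joint order of the $r$ times. Each time is then assigned either to the left of $A(t)$, with factor $i\lambda$, or to its right, with factor $-i\lambda$. On each side, later times stand closer to $A(t)$. These are exactly the $2^r$ terms of the nested commutator in (D). ∎
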